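\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tth}{\tilde{\theta}}

\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{cor}[prop]{\bf Corollary}

\begin{document}

\title[Isospectral Heun operators]
{Isospectral Heun operators and the completeness of generalized Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isospectral pairs of Heun operators on a given elliptic curve, for arbitrary complex parameters: the Hill discriminants along a single period agree if and only if the parameters lie in one orbit of the Weyl group of type $D_4$. We also find all differential operators which intertwine two Heun operators, together with their exact orders, and show that they are generated by Takemura's generalized Darboux transformations. As an application, we prove the converse of Ruijsenaars' theorem on the hidden $S_4$ symmetry.
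\end{abstract}

\maketitle

\section{Introduction}

Let $\wp(x)$ be the Weierstrass function of the lattice $\Lambda=2\omega_1\Zint+2\omega_3\Zint$, and put $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$, $e_i=\wp(\omega_i)$. Consider the operators
\begin{align*}
H_1&=-\frac{d^2}{dx^2}+2l(2l+1)\wp(x),\\
H_2&=-\frac{d^2}{dx^2}+l(l+1)\sum_{i=0}^2\wp(x+\omega_i)+l(l-1)\wp(x+\omega_3).
\end{align*}
If $l$ is an integer, then $H_2L=LH_1$ for a non-zero differential operator $L$ \cite{Tak5}. For every $l$, the monodromy matrices of $H_1-E$ and $H_2-E$ along a basic period have the same trace \cite{TakD,TakI}. One may ask whether $H_1$ has further partners of either kind, and whether $L$ exists for other values of $l$. We answer these questions for the general Heun operator
\begin{equation*}
H_\theta=-\frac{d^2}{dx^2}+u_\theta(x),\qquad
u_\theta(x)=\sum_{i=0}^3\Bigl(\theta_i^2-\frac14\Bigr)\wp(x+\omega_i),\qquad\theta\in\Cplx^4 .
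\end{equation*}
It is the $BC_1$ Inozemtsev Hamiltonian $H^{(l_0,l_1,l_2,l_3)}$ of \cite{Tak5} with $\theta_i=l_i+1/2$.

The known transformations are best stated in terms of a root system. Let $(\ ,\ )$ be the standard bilinear form on $\Cplx^4$ and $\varepsilon_0,\dots,\varepsilon_3$ the standard basis. The eight \emph{coordinate roots} $\pm\varepsilon_i$ and the sixteen \emph{half roots} $\frac12(\pm1,\pm1,\pm1,\pm1)$ form a root system $R$ of type $D_4$. Its Weyl group $W$ is generated by the reflections $s_\rho\theta=\theta-2(\theta,\rho)\rho$. Reflections in coordinate roots do not change $H_\theta$. Suppose that $\rho$ is a half root and that $n=(\theta,\rho)$ is a positive integer. Put $\alpha_i=\frac12-2\rho_i\theta_i$, $\Phi=\prod_{i=1}^3(\wp(x)-e_i)^{\alpha_i/2}$ and
\begin{equation}
L_{\theta,\rho}=\wp'(x)^n\,\Phi\circ\Bigl(\frac1{\wp'(x)}\frac d{dx}\Bigr)^n\circ\Phi^{-1}. \label{eq:L}
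\end{equation}
This operator is monic of order $n$ and has elliptic coefficients. Its kernel $V_{\theta,\rho}$ is spanned by $\Phi\wp^j$ $(0\le j<n)$ and is invariant under $H_\theta$. Takemura's main theorem \cite[Theorem 3.3]{Tak5}, whose case $n=1$ goes back to Khare and Sukhatme \cite{KhS}, says that
\begin{equation}
H_{s_\rho\theta}\,L_{\theta,\rho}=L_{\theta,\rho}\,H_\theta. \label{eq:Tak}
\end{equation}
When $n$ is not an integer, $L_{\theta,\rho}$ is replaced by the integral transformation of Kazakov and Slavyanov \cite{KaS}, and Takemura \cite{TakD,TakI} proved that the traces of the monodromy along the basic periods are still preserved. With a related kernel, Ruijsenaars \cite{Rui} found an $S_4$ symmetry of the spectrum on the interval $(0,\omega_1)$. All these results give sufficient conditions. In the other direction, for non-negative integers $l_i$, Chen, Kuo and Lin \cite{CKL} showed that the monodromy determines $E$, and that it distinguishes $l$ from $l+2\varepsilon_i$.

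We obtain necessary and sufficient conditions, valid for every lattice and all complex parameters. The first main result (Theorem \ref{thm:iso}) is that $H_\theta$ and $H_{\tth}+c$ have the same Hill discriminant along \emph{one} period if and only if
\begin{equation*}
c=0\quad\text{and}\quad\tth\in W\theta .
\end{equation*}
It is even enough that two Floquet problems along that period have infinitely many common eigenvalues.

The second main result (Theorem \ref{thm:Dar}) is that $H_{\tth}L=LH_\theta$ has a solution $L$ of order $n$ if and only if $\tth\in W\theta$ and, for each $i$ and a suitable sign,
\begin{equation*}
\tth_i\pm\theta_i\in\{-n,-n+2,\dots,n\}.
\end{equation*}
The only exception is the case where $H_{\tth}=H_\theta$ and $n$ is odd, in which the genus of the spectral curve gives a further explicit bound. Every $L$ is built from polynomials in $H_\theta$ and products of at most four operators of the form (\ref{eq:L}). It follows that two Heun operators have the same monodromy representation for generic $E$ precisely when such a product connects them. In the example above, $L$ exists only for $l\in\Zint$.

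The main step is to show that the discriminant along one period determines the discriminants along all the others. We read them off from the exponentially small spectral gaps, by means of Fricke's trace relation. The argument applies also to operators with different lattices, and shows that the lattices are commensurable unless the discriminant is that of a constant potential (Theorem \ref{thm:period}). We do not list the isospectral pairs on distinct commensurable lattices.

Section \ref{sec:Hill} relates the discriminant to its asymptotic series, and section \ref{sec:period} passes from one period to all periods. Isospectral pairs are classified in section \ref{sec:iso}, and intertwining operators in section \ref{sec:Dar}. Section \ref{sec:Rui} treats the spectrum on $(0,\omega_1)$. Computations with elliptic functions and the proofs of two classical facts are placed in the appendices.

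\section{Hill discriminant and quasi-momentum} \label{sec:Hill}

We call $u=u_\theta+c$ $(c\in\Cplx)$ a \emph{Heun potential for $\Lambda$}. It is even about each point of $\frac12\Lambda$. For $\gamma\in\Lambda\setminus\{0\}$, the \emph{discriminant} $\Delta_\gamma(E)$ is the trace of the monodromy of
\begin{equation}
-f''+uf=Ef \label{eq:Heun}
\end{equation}
along a straight segment $[x_0,x_0+\gamma]$ which avoids $\frac12\Lambda$. It is entire in $E$. It does not depend on $x_0$, since adjacent strips parallel to $\gamma$ and free of half-periods are exchanged by a reflection in a half-period. Objects attached to a second potential $\tilde u$ carry a tilde. We write $\I=\sqrt{-1}$ and $E=k^2$.

The Riccati equation $\chi'+\chi^2=u-k^2$ has the formal solution
\begin{equation*}
\chi=\I k+\sum_{n\ge1}\frac{\chi_n(x)}{(2\I k)^n},\qquad
\chi_1=u,\quad\chi_{n+1}=-\chi_n'-\sum_{j=1}^{n-1}\chi_j\chi_{n-j}.
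\end{equation*}
The part of $\chi$ which is even in $k$ equals $-\frac12$ times the logarithmic derivative of the odd part. Hence $\chi_{2n}$ is the derivative of an elliptic function. The function $\chi_{2n+1}$ is even about each half-period, so it has no residues. Therefore the \emph{quasi-momentum}
\begin{equation*}
p_\gamma(k)=-\I\int_{x_0}^{x_0+\gamma}\chi\,dx\ \in\ \gamma k+k^{-1}\Cplx[[k^{-2}]]
\end{equation*}
is independent of $x_0$ and of the path, and it is additive in $\gamma$. We denote by $p^{[N]}_\gamma$ its truncation after the term $k^{-N}$.

\begin{prop} \label{prop:classical} (cf. \cite[Chapter 1]{Mar})
(i) For each $N\ge1$, uniformly as $k\to\infty$ in $\Cplx$,
\begin{equation}
\Delta_\gamma(k^2)=2\cos p^{[N]}_\gamma(k)+O\bigl(|k|^{-N}e^{|\im\gamma k|}\bigr). \label{eq:asym}
\end{equation}
(ii) We have $\Delta_\gamma(k^2)=2\cos\gamma k+\int_0^1F(t)\cos(\gamma kt)\,dt$, where $F$ is holomorphic near $[0,1]$.
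\end{prop}
A proof is given in appendix \ref{app:classical}. That asymptotic invariants can determine the spectrum of an analytic potential is a known phenomenon (see \cite{Nov}). We need the following version.

\begin{prop} \label{prop:pDelta}
Let $u$, $\tilde u$ be Heun potentials for $\Lambda$, $\tilde\Lambda$, and let $0\ne\gamma\in\Lambda\cap\tilde\Lambda$. The following are equivalent.\\
(i) $\Delta_\gamma=\tilde\Delta_\gamma$.\\
(ii) For some $\xi,\tilde\xi\in\Cplx$, the equations $\Delta_\gamma(E)=\xi$ and $\tilde\Delta_\gamma(E)=\tilde\xi$ have infinitely many common solutions.\\
(iii) $p_\gamma=\tilde p_\gamma$.
\end{prop}
\begin{proof}
We rescale $x$ so that $\gamma=1$. By Eq.(\ref{eq:asym}) and Rouch\'e's theorem, $\Delta_1$ has infinitely many zeros. So (i) implies (ii).

Assume (ii), and let $k_j^2$ be distinct common solutions. Then $k_j\to\infty$, and $\im k_j$ is bounded by Eq.(\ref{eq:asym}). Let $\Sigma$ be the set of zeros of $2\cos z-\xi$. These zeros are at most double, so $p_1^{[2N]}(k_j)$ lies within $O(|k_j|^{-N})$ of $\Sigma$. The same holds for $\tilde p_1$ and $\tilde\Sigma$. Thus $(p_1^{[2N]}-\tilde p_1^{[2N]})(k_j)$ lies within $O(|k_j|^{-N})$ of $\Sigma-\tilde\Sigma$, which is a finite union of cosets of $2\pi\Zint$. Since it tends to zero, it is itself $O(|k_j|^{-N})$. As $N$ is arbitrary, (iii) follows.

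Assume (iii) and put $k=\I r$. By Proposition \ref{prop:classical},
\begin{equation*}
\int_0^1(F-\tilde F)(t)\,e^{-r(1-t)}dt=O(r^{-N})\qquad(r\to+\infty)
\end{equation*}
for all $N$. Repeated integration by parts shows that all derivatives of $F-\tilde F$ vanish at $t=1$. Hence $F=\tilde F$, which gives (i).
\end{proof}

\section{From one period to all periods} \label{sec:period}

The substitution $z=\wp(x)$ turns Eq.(\ref{eq:Heun}) into a Fuchsian equation on the sphere, with exponents $\frac14\pm\frac12\theta_i$ at the point $\wp(\omega_i)$. The monodromy along a simple positive loop around this point is therefore
\begin{equation}
M_i=\I\,G_i,\qquad G_i\in SL_2(\Cplx),\qquad\tr G_i=2\cos\pi\theta_i. \label{eq:G}
\end{equation}
Fix a basis $\gamma,\delta$ of $\Lambda$ and set $X=\Delta_\gamma$, $Y=\Delta_\delta$, $Z=\Delta_{\gamma+\delta}$.

\begin{prop} \label{prop:Fricke}
There are constants $A,B,C,D$, independent of $E$, such that
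\begin{equation}
X^2+Y^2+Z^2-XYZ-4=AX+BY+CZ+D. \label{eq:Fricke}
\end{equation}
\end{prop}
\begin{proof}
The function $\wp$ embeds the triangle with vertices $0,\gamma/2,(\gamma+\delta)/2$ into the sphere. Take the base point inside its image, and let three of the loops run to the vertices through the interior. Label them $a,b,c$ so that $M_aM_bM_cM_d=1$, where $d$ refers to the fourth singular point. Then $G_aG_bG_cG_d=1$. A segment parallel and close to a side of the triangle, and twice as long, projects to a closed curve surrounding the image of that side. Hence $-X,-Y,-Z$ are, in some order, the traces $x_{ab},x_{bc},x_{ca}$ of $G_aG_b$, $G_bG_c$, $G_cG_a$. With $x_i=\tr G_i$, Fricke's identity (see \cite{Gol,Jim}) reads
\begin{align*}
x_{ab}^2+x_{bc}^2+x_{ca}^2+x_{ab}x_{bc}x_{ca}-4
={}&(x_ax_b+x_cx_d)x_{ab}+(x_bx_c+x_ax_d)x_{bc}\\
&+(x_cx_a+x_bx_d)x_{ca}-\sum_ix_i^2-\prod_ix_i .
\end{align*}
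The numbers $x_i$ do not depend on $E$, by Eq.(\ref{eq:G}).
\end{proof}

Assume now that $\gamma>0$ and $\im\delta>0$, and regard $X,Y,Z$ as functions of $k$. By Eq.(\ref{eq:asym}), for large $n\in\Zint_{>0}$ the function $X$ has exactly one critical point $k_n$ in the disc $|\gamma k-\pi n|<1$, and $\gamma k_n-\pi n\to0$. The number $X(k_n)^2-4$ measures the $n$-th spectral gap.

\begin{prop} \label{prop:gap}
We have $p^{[N]}_\gamma(k_n)=\pi n+O(n^{-N})$ for all $N$. For each $\sigma\in\{\pm1\}$, one of the following holds as $n\to\infty$ with $(-1)^n=\sigma$.\\
(a) $X(k_n)^2=4$ for all large $n$.\\
(b) There are $\beta\ne0$ and $\lambda\in\Lambda$ with $\im\lambda>0$ such that, for all $N$,
\begin{equation*}
X(k_n)^2-4=\beta\exp\bigl(\I p^{[N]}_\lambda(k_n)\bigr)\bigl(1+O(n^{-N})\bigr).
\end{equation*}
If (a) holds for both signs, then $A=B=C=D=0$.
\end{prop}
\begin{proof}
Set $b_\sigma=C+\sigma B$ and $d_\sigma=D+2\sigma A+B^2/4$. Then Eq.(\ref{eq:Fricke}) is equivalent to
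\begin{equation*}
(X-2\sigma)(YZ+A-X-2\sigma)=(Y-\sigma Z-B/2)^2-b_\sigma Z-d_\sigma .
\end{equation*}
We write this as
\begin{equation}
X-2\sigma=\mu\,(h^2-w), \label{eq:key}
\end{equation}
where
\begin{equation*}
h=\frac{Y-B/2}Z-\sigma,\qquad w=\frac{b_\sigma}Z+\frac{d_\sigma}{Z^2},\qquad
\frac1\mu=\frac YZ+\frac{A-X-2\sigma}{Z^2}.
\end{equation*}
Put $\epsilon=\exp(-\pi n\im\delta/\gamma)$. On the disc $|\gamma k-\pi n|\le2$, Eq.(\ref{eq:asym}) gives $X=2\cos\gamma k+o(1)$ and
\begin{equation}
\frac1Z=e^{\I p^{[N]}_{\gamma+\delta}}\bigl(1+O(n^{-N})\bigr),\qquad
\frac YZ=e^{\I p^{[N]}_\gamma}\bigl(1+O(n^{-N})\bigr). \label{eq:YZ}
\end{equation}
In particular $|1/Z|\asymp\epsilon$, $h=e^{\I\gamma k}-\sigma+o(1)$ and $1/\mu=e^{\I\gamma k}+o(1)$. So $h$ has a single zero $k_n^0$ in the disc, and $\gamma k_n^0-\pi n\to0$.

If $b_\sigma=d_\sigma=0$, then $X-2\sigma$ has a double zero at $k_n^0$ by Eq.(\ref{eq:key}). Thus $k_n=k_n^0$ and (a) holds.

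Otherwise $w=\beta_0Z^{-r}(1+O(\epsilon))$ with $\beta_0\ne0$ and $r\in\{1,2\}$. By Eq.(\ref{eq:key}) and Cauchy's estimate, $dX/dk=O(\epsilon^r)$ at $k_n^0$. Near the centre of the disc, $d^2X/dk^2$ is close to $-2\sigma\gamma^2$. Hence $k_n-k_n^0=O(\epsilon^r)$, and so $h(k_n)=O(\epsilon^r)$ and $\mu(k_n)=\sigma+O(\epsilon)$. Now Eq.(\ref{eq:key}) yields
\begin{equation*}
X(k_n)^2-4=-4\beta_0Z(k_n)^{-r}(1+O(\epsilon)).
\end{equation*}
By Eq.(\ref{eq:YZ}), this is (b) with $\lambda=r(\gamma+\delta)$.

In both cases $Y/Z=\sigma+O(\epsilon)$ at $k_n$, and the first assertion follows from Eq.(\ref{eq:YZ}). Finally, (a) and (b) exclude each other, and $b_{\pm1}=d_{\pm1}=0$ means that $A=B=C=D=0$.
\end{proof}

\begin{thm} \label{thm:period}
Let $u$, $\tilde u$ be Heun potentials for lattices $\Lambda$, $\tilde\Lambda$. Assume that $\Delta_\lambda=\tilde\Delta_\lambda$ for one non-zero $\lambda\in\Lambda\cap\tilde\Lambda$. Then this holds for all non-zero $\lambda\in\Lambda\cap\tilde\Lambda$. Moreover $\Rat\Lambda=\Rat\tilde\Lambda$, unless these discriminants are equal to $2\cos(\lambda\sqrt{E-E_0})$ for a constant $E_0$.
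\end{thm}
\begin{proof}
We rescale so that the given period is $1$. By Proposition \ref{prop:pDelta} we have $p_1=\tilde p_1$, and it is enough to compare quasi-momenta. Choose a basis $\gamma=1/m$, $\delta$ of $\Lambda$ with $m\in\Zint_{>0}$ and $\im\delta>0$, and a basis $1/\tilde m$, $\tilde\delta$ of $\tilde\Lambda$ in the same way.

For large $j$, let $\kappa_j$ be the critical point of $\Delta_1(k^2)$ in $|k-\pi j|<1$, and set $\Gamma_j=\Delta_1(\kappa_j^2)^2-4$. These numbers are the same for $u$ and $\tilde u$. In terms of Chebyshev polynomials, $\Delta_1=2T_m(X/2)$, whence
\begin{equation}
\Delta_1^2-4=(X^2-4)\,U_{m-1}(X/2)^2,\qquad
\frac{d\Delta_1}{dk}=m\,U_{m-1}(X/2)\frac{dX}{dk}. \label{eq:Cheb}
\end{equation}
If $j$ is large and not divisible by $m$, then $dX/dk\ne0$ at $\kappa_j$, and so $\Gamma_j=0$. If $j=mn$, then $\kappa_j=k_n$, and $\Gamma_j$ equals $m^2(X(k_n)^2-4)$ up to an exponentially small relative error.

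\emph{Case 1: $\Gamma_j\ne0$ for infinitely many $j$.} Take a residue class modulo $2m\tilde m$ which contains infinitely many such $j$. On this class, alternative (b) of Proposition \ref{prop:gap} holds for both potentials. So there are non-real $\lambda\in\Lambda$, $\tilde\lambda\in\tilde\Lambda$ and a constant $\beta_1\ne0$ such that
\begin{equation*}
\exp\bigl(\I p^{[N]}_\lambda(\kappa_j)-\I\tilde p^{[N]}_{\tilde\lambda}(\kappa_j)\bigr)=\beta_1+O(j^{-N})
\end{equation*}
on the class, for all $N$. The series $q=p_\lambda-\tilde p_{\tilde\lambda}-(\lambda-\tilde\lambda)p_1$ contains only negative powers of $k$. Since $p_1^{[N]}(\kappa_j)=\pi j+O(j^{-N})$, we get
\begin{equation*}
e^{\pi\I(\lambda-\tilde\lambda)j}\exp\bigl(\I q^{[N]}(\kappa_j)\bigr)=\beta_1+O(j^{-N}).
\end{equation*}
The first factor is thus a geometric sequence with a non-zero limit, and so it is constant. Hence $\lambda-\tilde\lambda\in\Rat$. It follows also that $q^{[N]}(\kappa_j)=O(j^{-N})$ for all $N$, that is, $q=0$. Now $1,\tilde\lambda$ is a basis of both $\Rat\Lambda$ and $\Rat\tilde\Lambda$. Extend $p$ and $\tilde p$ to this space $\Rat$-linearly. They agree at $1$, and $q=0$ says that they agree at $\tilde\lambda$. So they agree everywhere.

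\emph{Case 2: $\Gamma_j=0$ for all large $j$.} Here we use standard arguments of finite-gap theory. By Proposition \ref{prop:gap}, we have $A=B=C=D=0$ for both potentials, and Eq.(\ref{eq:Fricke}) becomes
\begin{equation}
(2Z-XY)^2=(X^2-4)(Y^2-4). \label{eq:Cayley}
\end{equation}
Compare $\Delta_1^2-4$ with $-4\sin^2k$ by Rouch\'e's theorem. For large $J$, it has $2J+1$ zeros in $|E|<\pi^2(J+\frac12)^2$, two zeros with $|k-\pi j|<1$ for each $j>J$, and no others. The latter are double zeros, because $\Gamma_j=0$. So the zeros of odd order are the roots of a square-free polynomial $Q(E)$ of odd degree $2g+1$. By Eqs.(\ref{eq:Cheb}, \ref{eq:Cayley}), each of $X^2-4$ and $Y^2-4$ is $Q$ times the square of an entire function of $E$.

Let $\mathcal C$ be the compact Riemann surface of $\sqrt{Q(E)}$. It has genus $g$, and one point $\infty$ over $E=\infty$, with local coordinate $1/k$. For $\lambda\in\{\gamma,\delta\}$, the function $\phi_\lambda=\frac12\bigl(\Delta_\lambda+\sqrt{\Delta_\lambda^2-4}\bigr)$ is holomorphic on $\mathcal C\setminus\{\infty\}$, has no zeros, and satisfies $\phi_\lambda+\phi_\lambda^{-1}=\Delta_\lambda$. Near $\infty$ we can write $\phi_\lambda=k^se^{\psi(k)}$ with $s\in\Zint$ and $\psi$ single-valued. Since $\operatorname{Re}\psi=O(|k|)$, the function $\psi$ has at most a simple pole at $\infty$. We compare with Eq.(\ref{eq:asym}) on the ray $\I\lambda k>0$, replacing $\phi_\lambda$ by $\phi_\lambda^{-1}$ if necessary. This shows that $p_\lambda$ converges and that
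\begin{equation*}
\phi_\lambda=\exp(\I p_\lambda(k))\quad\text{near }\infty .
\end{equation*}
Taking products, we obtain such a function for each $\lambda\in\Lambda$. In the same way we obtain $\tilde\phi_\lambda$ $(\lambda\in\tilde\Lambda)$ on the same surface. If $\lambda\in\Lambda\cap\tilde\Lambda$, then $\phi_\lambda/\tilde\phi_\lambda$ is holomorphic on $\mathcal C$ and equals $1$ at $\infty$. Hence $p_\lambda=\tilde p_\lambda$.

If $g=0$ and $E_0$ is the root of $Q$, the same argument gives $\phi_\lambda=\exp(\I\lambda\sqrt{E-E_0})$. Let $g\ge1$. For each $\lambda\in\Cplx$ there is a unique differential $\Omega_\lambda$ with real periods which is holomorphic outside $\infty$ and has the principal part $\lambda\,dk$. Its periods define an $\Rea$-linear map $\Cplx\to\Rea^{2g}$. This map is injective, because $\mathcal C$ has no meromorphic function with a single simple pole. It sends $\Lambda$ into $(2\pi\Zint)^{2g}$, since $\Omega_\lambda=-\I\,d\log\phi_\lambda$ for $\lambda\in\Lambda$, and it does the same to $\tilde\Lambda$. So $\Lambda+\tilde\Lambda$ is discrete, and $\Rat\Lambda=\Rat\tilde\Lambda$.
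\end{proof}

The lattices need not be equal, nor related by Landen transformations. For instance, if $g_2=0$, then $\wp(x)$ is an eigenfunction of $-d^2/dx^2+6\wp(x)$, and its zeros $\pm x_1$ have order three in $\Cplx/\Lambda$. The Darboux transformation by this eigenfunction gives the potential $2\wp(x)+2\wp(x-x_1)+2\wp(x+x_1)$. This is a Lam\'e potential for the lattice $\Lambda+\Zint x_1$, in which $\Lambda$ has index three.

\section{Isospectral pairs} \label{sec:iso}

From now on all operators have the same lattice $\Lambda$. The next proposition is due to Takemura, who used integral transformations. We give a short derivation from Eq.(\ref{eq:Tak}).

\begin{prop} \label{prop:inv} (cf. \cite{TakD,TakI})
For the potential $u_\theta$, both $p_\gamma$ and $\Delta_\gamma$ are $W$-invariant functions of $\theta$.
\end{prop}
\begin{proof}
Suppose that $H_{\tth}L=LH_\theta$, where $L\ne0$ has elliptic coefficients. As $\ker L$ is finite-dimensional, $L$ maps $\ker(H_\theta-E)$ isomorphically onto $\ker(H_{\tth}-E)$ for all but finitely many $E$. This map commutes with the monodromy. Hence $\Delta_\gamma=\tilde\Delta_\gamma$ and $p_\gamma=\tilde p_\gamma$.

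Each coefficient of $p_\gamma$ is a polynomial $f(\theta)$. If $\rho$ is a half root, Eq.(\ref{eq:Tak}) shows that $f(s_\rho\theta)-f(\theta)$ vanishes on the hyperplanes $(\theta,\rho)=1,2,3,\dots$, and so it vanishes identically. For coordinate roots there is nothing to prove. The invariance of $\Delta_\gamma$ now follows from Proposition \ref{prop:pDelta}.
\end{proof}

\begin{thm} \label{thm:iso}
Let $\Lambda$ be any lattice, $\theta,\tth\in\Cplx^4$ and $c\in\Cplx$. Let $\Delta_\gamma$ and $\tilde\Delta_\gamma$ be the discriminants of $H_\theta$ and $H_{\tth}+c$. The following are equivalent.\\
(i) $c=0$ and $\tth\in W\theta$.\\
(ii) $\Delta_\gamma=\tilde\Delta_\gamma$ for all $\gamma\in\Lambda\setminus\{0\}$.\\
(iii) $\Delta_\gamma=\tilde\Delta_\gamma$ for one $\gamma\in\Lambda\setminus\{0\}$.\\
(iv) For one $\gamma\in\Lambda\setminus\{0\}$ and some $\xi,\tilde\xi\in\Cplx$, the equations $\Delta_\gamma(E)=\xi$ and $\tilde\Delta_\gamma(E)=\tilde\xi$ have infinitely many common solutions.
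\end{thm}
\begin{proof}
Conditions (ii), (iii) and (iv) are equivalent by Proposition \ref{prop:pDelta} and Theorem \ref{thm:period}, and (i) implies (ii) by Proposition \ref{prop:inv}. We assume (ii) and prove (i).

For elliptic functions without residues, write $f\equiv\tilde f$ if their integrals over all periods agree, that is, if $f-\tilde f$ is the derivative of an elliptic function. By Legendre's relation, the classes of $1$ and $\wp$ form a basis of the space of classes. The recursion for $\chi_n$ gives $\chi_1=u$, $\chi_3\equiv-u^2$ and $\chi_5\equiv2u^3+u'^2$. Since $p_\gamma=\tilde p_\gamma$ for all $\gamma$, these three classes are the same for $u=u_\theta$ and $u=u_{\tth}+c$.

Put $I=(\theta,\theta)$. Then $u_\theta\equiv(I-1)\wp$. Hence $c=0$ and $I(\theta)=I(\tth)$.

Define quartic forms $t_1,t_2,t_3$ by
\begin{equation}
t_1+t_2+t_3=0,\qquad t_i-t_j=(\theta_0^2-\theta_k^2)(\theta_i^2-\theta_j^2)\quad(\{i,j,k\}=\{1,2,3\}). \label{eq:t}
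\end{equation}
We check in appendix \ref{app:ell} that
\begin{equation}
u_\theta^2\equiv\frac{g_2}{12}(I-1)^2+4\sum_{i=1}^3t_i\,(e_i\wp+e_i^2). \label{eq:square}
\end{equation}
Thus $\sum t_i$, $\sum t_ie_i$ and $\sum t_ie_i^2$ take the same values at $\theta$ and $\tth$. The $e_i$ are distinct, so $t_i(\theta)=t_i(\tth)$. By Proposition \ref{prop:inv}, this applies in particular when $\tth\in W\theta$, so the $t_i$ are $W$-invariant.

The ring $\Cplx[\theta]^W$ is a polynomial ring on generators of degrees $2,4,4,6$ \cite[Chapter 3]{Hum1}. The forms $I^2,t_1,t_2$ are linearly independent. Therefore $\Cplx[\theta]^W=\Cplx[I,t_1,t_2,J]$ for some sextic form $J$. The class of $2u_\theta^3+u_\theta'^2$ is a $W$-invariant polynomial in $\theta$ of degree at most six. So it equals $J(\theta)v$ plus a polynomial in $I,t_1,t_2$, where $v$ is a class independent of $\theta$.

We claim that $v\ne0$. The terms of degree six give
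\begin{equation*}
2\Bigl(\sum_{i=0}^3\theta_i^2\wp(x+\omega_i)\Bigr)^3\equiv J(\theta)\,v\qquad\text{whenever }I(\theta)=0.
\end{equation*}
On the other hand, appendix \ref{app:ell} shows that for $b_1+b_2+b_3=0$,
\begin{equation}
\Bigl(\sum_{i=1}^3b_i\wp(x+\omega_i)\Bigr)^3\equiv-\frac{12}5\,b_1b_2b_3\,(2g_2\wp+3g_3). \label{eq:cube}
\end{equation}
As $g_2$ and $g_3$ never vanish together, the claim follows. Hence $J(\theta)=J(\tth)$. The invariants of a finite group separate its orbits, and so $\tth\in W\theta$.
\end{proof}

The appearance of $D_4$-invariants in the expansion of $p_\gamma$ is familiar from gauge theory with four flavours (see \cite{BFG}). For the Lam\'e potential, the classes of the densities $\chi_n$ were studied in \cite{GV}.

\section{Generalized Darboux transformations} \label{sec:Dar}

By an \emph{intertwiner} from $H_\theta$ to $H_{\tth}$ we mean a differential operator $L$ with $H_{\tth}L=LH_\theta$, whose coefficients are holomorphic on a fixed disc in $\Cplx\setminus\frac12\Lambda$. No periodicity is assumed. A \emph{chain of length $r$} is a product of $r\ge0$ operators of the form (\ref{eq:L}), each of which starts at the Heun operator where the previous one ends. We put
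\begin{equation*}
R_\theta=\{\rho\in R\mid(\theta,\rho)\in\Zint\},\qquad
\nu(\theta)=\frac12\sum_{\rho\in R_\theta}|(\theta,\rho)|,
\end{equation*}
and let $W_\theta$ be the Weyl group of the root system $R_\theta$. The lattice $\mathcal Q$ generated by $2R$ consists of the integer vectors whose four coordinates have the same parity. We shall use the standard description of integral Weyl groups \cite[\S3.4]{Hum2}, applied to the root system $2R$:
\begin{equation}
W_\theta=\{w\in W\mid w\theta-\theta\in\mathcal Q\}\qquad(\theta\in\Cplx^4). \label{eq:intW}
\end{equation}

\begin{prop} \label{prop:nec}
Let $L=\sum_{j=0}^nc_j(x)(d/dx)^{n-j}$ be an intertwiner of order $n$ from $H_\theta$ to $H_{\tth}$.\\
(i) The coefficient $c_0$ is constant, and $c_j$ is an elliptic function whose poles lie in $\frac12\Lambda$ and have order at most $j$.\\
(ii) We have $\tth\in W\theta$. For each $i$, one of $\tth_i\pm\theta_i$ lies in $\{-n,-n+2,\dots,n\}$.
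\end{prop}
\begin{proof}
(i) Comparing coefficients in $H_{\tth}L=LH_\theta$, we find $c_0'=0$ and
\begin{equation}
2c_{j+1}'=-c_j''+u_{\tth}\,c_j-\sum_{i=0}^j\binom{n-i}{j-i}c_i\,u_\theta^{(j-i)}\qquad(0\le j<n). \label{eq:rec}
\end{equation}
So the coefficients continue analytically along every path in $\Cplx\setminus\frac12\Lambda$. The monic intertwiner $L_0$ of least order is unique. It is therefore unchanged by continuation and by translation by $\Lambda$, and its coefficients are single-valued and periodic. The formal pseudo-differential operator $L_0^{-1}L$ commutes with $H_\theta$. By Schur's theorem it is a Laurent series in $(-H_\theta)^{-1/2}$ with constant coefficients, and the coefficients of $(-H_\theta)^{-1/2}$ are differential polynomials in $u_\theta$. Hence the $c_j$ are single-valued and periodic too. The bound on the poles follows from Eq.(\ref{eq:rec}) by induction.

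(ii) By (i) and the proof of Proposition \ref{prop:inv}, the discriminants agree. So $\tth\in W\theta$ by Theorem \ref{thm:iso}. Put $y=x-\omega_i$. By (i), there is a polynomial $F$ of degree $n$ such that $Ly^{s+1/2}=(F(s)+O(y))\,y^{s-n+1/2}$. Apply $H_{\tth}L=LH_\theta$ to $y^{s+1/2}$ and take the leading terms. This gives
\begin{equation*}
\bigl(\tth_i^2-(s-n)^2\bigr)F(s)=(\theta_i^2-s^2)F(s-2).
\end{equation*}
Let $r\ge0$ be the least integer with $F(\theta_i+2r)\ne0$. Then $r\le n$, and the right-hand side vanishes at $s=\theta_i+2r$. Hence $\pm\tth_i=\theta_i+2r-n$.
\end{proof}

We next consider the finite-gap case, where all $l_i$ are integers.

\begin{prop} \label{prop:fg} (cf. \cite[section 6]{Tak5})
Let $\theta\in(\Zint+\frac12)^4$. The least odd order of an operator commuting with $H_\theta$ is $\nu(\theta)$. It is attained by a chain of length at most four.
\end{prop}
\begin{proof}
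By \cite[Propositions 6.1 and 6.2]{Tak5}, there is a chain $\mathcal A$ of length at most four and of odd order which commutes with $H_\theta$, and whose kernel is the direct sum $V$ of the spaces $V_{\theta,\rho}$ with $\rho\in R_\theta$, $(\theta,\rho)>0$. Its order is $\dim V=\nu(\theta)$, the number $2g+1$ of \cite{Tak5}. Every element of $V_{\theta,\rho}$ is meromorphic and has parity $(-1)^{\alpha_i}$ about $\omega_i$, for $i=0,1,2,3$. In particular $V$ is stable under $x\mapsto-x$, so $\mathcal A$ changes sign under this substitution.

Let $\mathcal A_0$ be a commuting operator of least odd order. Passing to its odd part, we may assume that it also changes sign under $x\mapsto-x$. Leading coefficients of commuting operators are constant, so $\mathcal A=\mathcal A_0f(H_\theta)+f_1(H_\theta)$ with polynomials $f,f_1$. By parity, $f_1=0$. If $f$ had a root $E$, then $V$ would contain a basis of $\ker(H_\theta-E)$. We could choose its two members in summands $V_{\theta,\rho}$ and $V_{\theta,\rho'}$, possibly equal. Since $\rho'\ne-\rho$, we have $\rho_i=\rho'_i$ for some $i$. The two solutions then have the same parity about $\omega_i$, so their Wronskian is odd and constant, hence zero. This is a contradiction, and $f$ is constant.
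\end{proof}

The next proposition shows that the necessary conditions are sufficient in all other cases.

\begin{prop} \label{prop:chain}
Let $\theta,\tth$ and $n\in\Zint_{\ge0}$ satisfy the conclusion of Proposition \ref{prop:nec} (ii). Assume that $H_{\tth}\ne H_\theta$ or that $n$ is even. Then there is a chain from $H_\theta$ to $H_{\tth}$ of length at most four, whose order is at most $n$ and has the parity of $n$.
\end{prop}
\begin{proof}
We are free to change the signs of the $\tth_i$. Choose them so that $\tth_i-\theta_i\in n+2\Zint$ and $|\tth_i-\theta_i|$ is as small as possible. Then $|\tth_i-\theta_i|\le n$ and $\tth-\theta\in\mathcal Q$, and so $\tth\in W_\theta\theta$ by Eq.(\ref{eq:intW}). If $\theta_i$ is an integer, both signs satisfy the congruence. Hence
\begin{equation}
\theta_i\tth_i\ge0\quad\text{whenever }\theta_i\in\Zint. \label{eq:sign}
\end{equation}
Set $S=\{\rho\in R_\theta\mid(\theta,\rho)>0>(\tth,\rho)\}$. By Eq.(\ref{eq:sign}), $S$ contains only half roots. Any two of them differ in at most two coordinates, since otherwise their sum would be zero or a coordinate root belonging to $S$.

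Take a generic $v\in\Rea^4$. Let $R^+$ (resp. $\tilde R^+$) be the set of $\rho\in R_\theta$ for which the triple $((\theta,\rho),(\tth,\rho),(v,\rho))$ (resp. $((\tth,\rho),(\theta,\rho),(v,\rho))$) is lexicographically positive. These are positive systems of $R_\theta$ for which $\theta$ and $\tth$, respectively, are dominant, and $R^+\setminus\tilde R^+=S$. A minimal gallery between the two chambers crosses the wall of each root in $S$ once, and no other wall. Let $\rho^{(1)},\dots,\rho^{(r)}$ be the elements of $S$ in the order of crossing, and set
\begin{equation*}
\theta^{(0)}=\theta,\qquad\theta^{(j)}=s_{\rho^{(j)}}\theta^{(j-1)},\qquad n_j=(\theta^{(j-1)},\rho^{(j)}).
\end{equation*}
Then $\theta^{(j)}$ is dominant for the $j$-th chamber, so $n_j\in\Zint_{\ge0}$. Moreover $\theta^{(r)}=\tth$, because the orbit $W_\theta\theta$ has only one point which is dominant for $\tilde R^+$. Omitting the trivial steps with $n_j=0$, we obtain from Eq.(\ref{eq:Tak}) a chain of order $\sum_jn_j$, and
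\begin{equation*}
\tth-\theta=-2\sum_{j=1}^rn_j\rho^{(j)}.
\end{equation*}

Suppose that, for some $i$, all elements of $S$ have the same $i$-th coordinate. This includes the case $S=\emptyset$. Then $\sum_jn_j=|\tth_i-\theta_i|$, which is at most $n$ and has the parity of $n$. The eight half roots with a given $i$-th coordinate form four pairs whose members differ in three coordinates. Hence $r\le4$, and we are done.

It remains to exclude the case where every coordinate takes both signs on $S$. Fix one element of $S$, and represent each element by the set of coordinates in which it differs from the fixed one. We obtain a family of subsets which contains $\emptyset$ and covers $\{0,1,2,3\}$, and in which all symmetric differences have at most two elements. If the family contains no pair, it contains all four singletons. Otherwise, any two of its pairs meet and each of its singletons lies in every pair. Its pairs then cover $\{0,1,2,3\}$, so they are the three pairs through one point. In either case $S$ contains the four vectors obtained from some half root by changing one sign.

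After the same sign changes in $\theta$ and $\tth$, these vectors are $\frac12(1,1,1,1)-\varepsilon_i$ $(i=0,1,2,3)$. Their pairwise sums are the vectors $\varepsilon_j+\varepsilon_k$. So $\theta_j+\theta_k\in\Zint_{>0}$ and $\tth_j+\tth_k\in\Zint_{<0}$ for all $j\ne k$. Thus $\theta$ lies in $\Zint^4$ or $(\Zint+\frac12)^4$, at least three $\theta_i$ are positive, and at least three $\tth_i$ are negative. By Eq.(\ref{eq:sign}), $\theta\in(\Zint+\frac12)^4$. Then $R_\theta$ consists of these four orthogonal vectors and their negatives, and $\tth=\theta^{(4)}=-\theta$. So $H_{\tth}=H_\theta$, and $n$ has the parity of $2\theta_0$, which is odd. This contradicts the assumption.
\end{proof}

\begin{thm} \label{thm:Dar}
Let $\Lambda$ be any lattice, $\theta,\tth\in\Cplx^4$ and $n\in\Zint_{\ge0}$.\\
(i) There is an intertwiner of order $n$ from $H_\theta$ to $H_{\tth}$ if and only if the following three conditions hold:
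\begin{itemize}
\item[(a)] $\tth\in W\theta$;
\item[(b)] for each $i$, one of $\tth_i\pm\theta_i$ lies in $\{-n,-n+2,\dots,n\}$;
\item[(c)] if $H_{\tth}=H_\theta$ and $n$ is odd, then $n\ge\nu(\theta)$.
\end{itemize}
(ii) Assume that a non-zero intertwiner exists. Then the intertwiners form a free right $\Cplx[H_\theta]$-module, of rank two if $\theta\in(\Zint+\frac12)^4$ and of rank one otherwise. It has a basis consisting of chains of length at most four.
\end{thm}
\begin{proof}
If $H_{\tth}=H_\theta$ and $n$ is odd, then (b) forces $\theta\in(\Zint+\frac12)^4$. Hence the conditions are necessary by Propositions \ref{prop:nec} and \ref{prop:fg}. If they hold, then Proposition \ref{prop:fg} or \ref{prop:chain} gives a chain of length at most four and of order $n-2j$ with $j\in\Zint_{\ge0}$. Multiplying it by $H_\theta^j$, we get (i).

For each parity which occurs among the orders, the least order of that parity is thus attained by such a chain. These chains are independent over $\Cplx[H_\theta]$, as their orders have different parities. They generate all intertwiners by induction on the order, because leading coefficients are constant. If both parities occur, then (b) shows that $\tth_i+\theta_i$ and $\tth_i-\theta_i$ are integers of different parities, so $\theta\in(\Zint+\frac12)^4$. Conversely, for such $\theta$, composition with the operator of Proposition \ref{prop:fg} changes the parity.
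\end{proof}

For example, let $\theta=(a+2,a,a,a)$ and $\tth=(a-1,a+1,a+1,a+1)$. Then $\tth=-s_\rho\theta$ with $\rho=\frac12(1,1,1,1)$. If $a$ is a positive integer, the operator $L_{\theta,\rho}$ has order $2a+1$, whereas the least order is three. An intertwiner of order three exists for every complex $a$. The operator $H^{(1,1,1,0)}$ shows that (c) cannot be dropped: for commuting operators of odd order, (b) only requires $n\ge3$, while $\nu(\theta)=5$.

\begin{cor} \label{cor:monod}
The following are equivalent.\\
(i) $H_\theta$ and $H_{\tth}$ are connected by a chain.\\
(ii) For all but finitely many $E$, the monodromy representations of $H_\theta-E$ and $H_{\tth}-E$ on the punctured torus $(\Cplx\setminus\frac12\Lambda)/\Lambda$ are equivalent.\\
(iii) $\tth\in W_\theta\theta$ after a suitable change of signs of the $\tth_i$.
\end{cor}
\begin{proof}
That (i) implies (ii) was seen in the proof of Proposition \ref{prop:inv}. Assume (ii). Then $\tth\in W\theta$ by Theorem \ref{thm:iso}. The monodromy matrices on the torus are the words of even length in the matrices $M_i$ of Eq.(\ref{eq:G}), and for all $i,j$ we have
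\begin{equation*}
\tr(M_iM_j^{-1})-\tr(M_iM_j)=\tr G_i\tr G_j=4\cos\pi\theta_i\cos\pi\theta_j .
\end{equation*}
Hence $\cos\pi\tth_i=\pm\cos\pi\theta_i$, with a sign independent of $i$. So $\tth-\theta\in\mathcal Q$ after a change of signs, and Eq.(\ref{eq:intW}) gives (iii). Finally, (iii) implies conditions (a), (b) and (c) for all large $n$ of a suitable parity, and (i) follows from Theorem \ref{thm:Dar}.
\end{proof}

\section{Spectrum on a half-period} \label{sec:Rui}

Let $\omega_1>0$, $\omega_3\in\I\Rea$ and $\theta\in\Rea^4$. In the coordinates
\begin{equation*}
m_1=\theta_0+\theta_1,\quad m_2=\theta_0-\theta_1,\quad m_3=\theta_2+\theta_3,\quad m_4=\theta_2-\theta_3,
\end{equation*}
the group $W$ acts by permutations and by even numbers of sign changes. The subgroup which fixes the coordinate $m_1$ is isomorphic to $S_4$, and we denote it so. It preserves the domain
\begin{equation*}
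\Pi=\{\theta\in\Rea^4\mid|m_j|<m_1+2\ \ (j=2,3,4)\},
\end{equation*}
which is the set $\Pi_G$ of \cite{Rui}, the couplings there being $\theta_i+\frac12$.

We recall three results of Ruijsenaars on a self-adjoint realization of $H_\theta$ in $L^2(0,\omega_1)$, for $\theta\in\Pi$. First, its spectrum is discrete and simple, and near $\omega_i$ $(i=0,1)$ each eigenfunction is $|x-\omega_i|^{\theta_i+1/2}$ times an even analytic function of $x-\omega_i$ which does not vanish at $\omega_i$ \cite[Theorems 2.4 and 2.5]{Rui}. Second, it is a bounded perturbation of a trigonometric operator with known spectrum \cite[proof of Theorem 2.5]{Rui}, so that its eigenvalues $E_0<E_1<\cdots$ satisfy
\begin{equation}
E_n=\Bigl(\frac\pi{2\omega_1}\Bigr)^2(2n+1+m_1)^2+O(1). \label{eq:En}
\end{equation}
Third, the spectrum is invariant under $S_4$ \cite[Theorem 3.1]{Rui}. We show that there are no other coincidences.

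\begin{thm}
Let $\theta,\tth\in\Pi$. If the two spectra have infinitely many common points, then $\tth\in W\theta$. The spectra are equal if and only if $\tth\in S_4\theta$.
\end{thm}
\begin{proof}
Take $\gamma=2\omega_1$ in the proof of Proposition \ref{prop:Fricke}. An eigenfunction is a common eigenvector of $G_0$ and $G_1$, with eigenvalues $e^{\pi\I\theta_0}$ and $e^{\pi\I\theta_1}$. Hence $\Delta_{2\omega_1}(E_n)=-2\cos\pi m_1$ for all $n$, and the first assertion follows from Theorem \ref{thm:iso}.

Let the spectra be equal. Then $\tth\in W\theta$, and $\tilde m_1=m_1$ by Eq.(\ref{eq:En}). So $m_2^2,m_3^2,m_4^2$ agree with $\tilde m_2^2,\tilde m_3^2,\tilde m_4^2$ up to order, and $\prod_jm_j=\prod_j\tilde m_j$. Suppose that $\tth\notin S_4\theta$. Then $m_1=0$ and $\tilde m_2\tilde m_3\tilde m_4=-m_2m_3m_4\ne0$. Acting on $\tth$ by $S_4$, we may assume that
\begin{equation*}
\theta=(a,-a,\theta_2,\theta_3),\qquad\tth=(-a,a,\theta_2,\theta_3),\qquad a\ne0 .
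\end{equation*}
The two eigenfunctions for $E_0$ are then independent solutions of the same equation, and both are fixed by $G_0G_1$. Thus $G_0G_1=1$. The product relation among the $G_i$ gives $\tr G_2=\tr G_3$, so $m_3$ or $m_4$ is an even integer. This is impossible, since $0<|m_j|<2$ for $j=3,4$. The converse is Ruijsenaars' theorem.
\end{proof}

\appendix
\section{Elliptic functions} \label{app:ell}

Here we verify Eqs.(\ref{eq:square}, \ref{eq:cube}). Put $P_a=\wp(x+\omega_a)$. We use the formulas
\begin{gather*}
\wp'^2=4\wp^3-g_2\wp-g_3,\qquad\wp''=6\wp^2-\tfrac12g_2,\qquad(\wp\wp')'=10\wp^3-\tfrac32g_2\wp-g_3,\\
\textstyle\sum e_i=0,\qquad\sum e_i^2=\tfrac12g_2,\qquad4e_i^3=g_2e_i+g_3 .
\end{gather*}
Let $\{i,j,k\}=\{1,2,3\}$, and let $\{a,b\}$ be $\{0,i\}$ or $\{j,k\}$. The addition formula $(P_a-e_i)(P_b-e_i)=(e_i-e_j)(e_i-e_k)$ reads
\begin{equation*}
P_aP_b=e_i(P_a+P_b)+2e_i^2-\tfrac14g_2 .
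\end{equation*}
From these formulas we obtain successively
\begin{gather*}
P_a\equiv\wp,\qquad P_a^2\equiv\tfrac1{12}g_2,\qquad P_a^3\equiv\tfrac3{20}g_2\wp+\tfrac1{10}g_3,\qquad
P_aP_b\equiv2e_i\wp+2e_i^2-\tfrac14g_2,\\
P_a^2P_b\equiv(4e_i^2-\tfrac14g_2)\wp+\tfrac13g_2e_i+\tfrac12g_3,\qquad
P_1P_2P_3\equiv-\tfrac14g_2\wp-\tfrac12g_3 .
\end{gather*}
Put $q_a=\theta_a^2-\frac14$ and $\tau_i=q_0q_i+q_jq_k$. Then $\sum q_a^2=(I-1)^2-2\sum\tau_i$, and so
\begin{equation*}
u_\theta^2\equiv\frac{g_2}{12}(I-1)^2+4\sum_{i=1}^3\tau_i\Bigl(e_i\wp+e_i^2-\frac{g_2}6\Bigr).
\end{equation*}
The three expressions in parentheses add up to zero, and $\tau_i-\tau_j=t_i-t_j$ by Eq.(\ref{eq:t}). So $\tau_i$ may be replaced by $t_i$, which gives Eq.(\ref{eq:square}).

If $b_1+b_2+b_3=0$, then $\sum b_i^3=3b_1b_2b_3$ and $b_jb_k(b_j+b_k)=-b_1b_2b_3$. Therefore
\begin{align*}
\Bigl(\sum_{i=1}^3b_iP_i\Bigr)^3&\equiv3b_1b_2b_3\Bigl(\wp^3-\sum_{1\le j<k\le3}P_j^2P_k+2P_1P_2P_3\Bigr)\\
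&\equiv3b_1b_2b_3\Bigl(\bigl(\tfrac3{20}-\tfrac54-\tfrac12\bigr)g_2\wp+\bigl(\tfrac1{10}-\tfrac32-1\bigr)g_3\Bigr),
\end{align*}
which is Eq.(\ref{eq:cube}).

\section{Proof of Proposition \ref{prop:classical}} \label{app:classical}

After an affine change of $x$, the segment is $[0,1]$. The potential $u$ is then $1$-periodic, and it is holomorphic and bounded in a strip $|\im x|<2h$.

(i) Let $\chi_\pm$ be the series $\chi(x,\pm k)$ truncated after the term $k^{-N}$. Then $\chi_\pm'+\chi_\pm^2=u-k^2+O(|k|^{-N})$. The substitution
\begin{equation*}
\begin{pmatrix}f\\f'\end{pmatrix}=\begin{pmatrix}1&1\\\chi_+&\chi_-\end{pmatrix}v
\end{equation*}
is periodic in $x$, and its inverse is bounded for large $k$. It turns Eq.(\ref{eq:Heun}) into the system $v'=(\operatorname{diag}(\chi_+,\chi_-)+O(|k|^{-N}))v$, whose monodromy has the same trace. The diagonal system has the multipliers $\exp(\pm\I p_1^{[N]}(k))$, and its propagator from $x'$ to $x$ is $O(e^{|\im k|(x-x')})$ for $0\le x'\le x\le1$. Variation of constants and Gronwall's inequality give Eq.(\ref{eq:asym}).

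(ii) The solution with $f(0)=1$ and $f'(0)=\I k$ is $e^{\I kx}+\int_{-x}^xK(x,t)e^{\I kt}dt$, where $K(x,t)=\hat K(\frac{x+t}2,\frac{x-t}2)$ and
\begin{equation*}
\hat K(\xi,\eta)=\frac12\int_0^\xi u(a)\,da+\int_0^\xi\!\!\int_0^\eta u(a+b)\hat K(a,b)\,db\,da
\end{equation*}
(see \cite[Chapter 1, \S2]{Mar}). The successive approximations converge locally uniformly for $|\im\xi|,|\im\eta|<h$, so $\hat K$ is holomorphic there. Taking the even and odd parts in $k$, we obtain the normalized fundamental system, and hence
\begin{equation*}
\Delta_1(k^2)=2\cos k+K(1,1)\frac{\sin k}k+\int_{-1}^1\Bigl(K(1,t)\cos kt+\frac{\partial K}{\partial x}(1,t)\frac{\sin kt}k\Bigr)dt .
\end{equation*}
Since $k^{-1}\sin kt=\int_0^t\cos ks\,ds$, the assertion holds with
\begin{equation*}
F(t)=K(1,1)+K(1,t)+K(1,-t)+\int_t^1\Bigl(\frac{\partial K}{\partial x}(1,s)-\frac{\partial K}{\partial x}(1,-s)\Bigr)ds .
\end{equation*}

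\end{document}
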